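\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Inhomogeneous non-Newtonian fluids with bounded density]
{Global existence and uniqueness for inhomogeneous incompressible non-Newtonian fluids with bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study periodic flows of an incompressible fluid with variable density, whose stress is the sum of a Newtonian part and a subgradient of an arbitrary convex potential. In two dimensions we prove that there is exactly one global weak solution whenever the initial velocity is in $L^2$ and the initial density is bounded above and below by positive constants. No smallness, no regularity of the density, and no growth or smoothness condition on the potential is required. The result covers Bingham and Ladyzhenskaya--Smagorinsky fluids. For initial velocities of finite dissipation we allow vacuum, and we also obtain existence and uniqueness for large data in three dimensions, for Ladyzhenskaya's rotational model with any exponent $p\ge 11/5$ and for exponentially thickening fluids. The uniqueness proof does not use a Lipschitz bound on the velocity.
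\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following system on the torus $\T^d=(\R/\mathbb Z)^d$, $d=2,3$:
\begin{equation}\label{sys}
\begin{cases}
\pa_t\rho+\dv(\rho u)=0,\\
\pa_t(\rho u)+\dv(\rho u\otimes u)-\Delta u-\dv\Sigma+\na\Pi=0,\qquad \Sigma\in\pa G(\na u),\\
\dv u=0,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\Pi$ the pressure and $\Sigma$ the non-Newtonian part of the stress. The Newtonian viscosity is normalized to $1$. Throughout the paper,
\begin{equation}\label{G}
G:\R^{d\times d}\to[0,\infty)\ \text{ is convex},\qquad G(0)=0,
\end{equation}
and we put $J(v):=\int_{\T^d}G(\na v)\,dx\in[0,\infty]$.

Let $Du$ be the symmetric part of $\na u$. The choice $G=0$ gives the inhomogeneous Navier--Stokes equations. The potential $G(\na u)=\kappa|Du|$ describes a Bingham fluid, and $G(\na u)=\kappa|Du|^p$ gives the models of Ladyzhenskaya and, for $p=3$, of Smagorinsky. Up to normalization, \eqref{G} also covers every stress $\mu(|Du|)Du$ with $\inf_{s>0}(s\mu(s))'>0$. Smooth solutions satisfy
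\begin{equation}\label{ener}
\frac12\int_{\T^d}\rho|u|^2\,dx+\int_0^t\!\!\int_{\T^d}\bigl(|\na u|^2+\Sigma:\na u\bigr)\,dx\,ds
=\frac12\int_{\T^d}\rho_0|u_0|^2\,dx .
\end{equation}

For constant density, uniqueness is classical. Duvaut and J.-L. Lions \cite{DuL} proved it for planar Bingham flows of finite energy. Ladyzhenskaya \cite{La} and J.-L. Lions \cite{JLL} proved it for power laws with $p\ge(d+2)/2$. For regular data in three dimensions the range extends to $p\ge11/5$, see \cite{MNRR,BKP}. At $p=11/5$ the kinetic energy is invariant under the scaling of the pure power law.

For variable density and $G=0$, global weak solutions are constructed in \cite{AKM,PLL}. Uniqueness is much harder, since the density satisfies only a transport equation. For a density bounded above and below, Paicu, Zhang and Zhang \cite{PZZ} obtained it with $u_0\in H^s(\R^2)$, $s>0$. Danchin and Mucha \cite{DM} allowed vacuum with $u_0\in H^1$. The critical case $u_0\in L^2(\R^2)$ without vacuum was settled by Hao, Shao, Wei and Zhang \cite{HSWZ} and by \v Skondri\'c \cite{Sk}. Wang \cite{Wa} has since treated bounded domains, and Violini \cite{Vi} Lipschitz patches in vacuum. These uniqueness proofs rest on a bound for $\na u$ in $L^\infty$, possibly with a time weight, which comes from the linear Stokes system.

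When the density is variable and the stress is nonlinear, the known results concern existence and regularity. We refer to B\"ohm \cite{Bo} and to Basov and Shelukhin \cite{BS} for Bingham fluids, to Fern\'andez-Cara, Guill\'en and Ortega \cite{FGO} for viscoplastic and dilatant fluids, and to Frehse and R\r u\v zi\v cka \cite{FR} for power laws. In the periodic case, Guill\'en-Gonz\'alez \cite{GG} obtained more regular solutions for $p\ge2$ if $d=2$, and for $p\ge20/9$ if $d=3$. Recently Fang, Duan and Guo \cite{FDG} constructed local strong solutions for a power law coupled with a phase field, and remarked that the low regularity of the density prevented them from proving uniqueness. To our knowledge, uniqueness with a merely bounded density has been open for all of these laws, even in two dimensions and for smooth initial velocities.

Since $G$ need not be differentiable, we define solutions by a variational inequality, as is usual for Bingham fluids.

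\begin{defi}\label{defweak}
A pair $(\rho,u)$ is a weak solution of \eqref{sys} on $[0,T]$ if $0\le\rho\in L^\infty((0,T)\times\T^d)$, $u\in L^2(0,T;H^1_\sigma)$, $\sqrt\rho\,u\in L^\infty(0,T;L^2)$, the first equation of \eqref{sys} holds in the sense of distributions with datum $\rho_0$, and for every smooth solenoidal field $\phi$ on $[0,T]\times\T^d$ and almost every $t$,
\begin{equation}\label{VI}
\begin{split}
&\frac12\|\sqrt\rho\,(u-\phi)(t)\|_2^2+\int_0^t\bigl(\rho(\pa_t\phi+u\cdot\na\phi),u-\phi\bigr)\,ds\\
&\quad+\int_0^t\Bigl[\bigl(\na u,\na(u-\phi)\bigr)+J(u)-J(\phi)\Bigr]ds
\le\frac12\|\sqrt{\rho_0}\,(u_0-\phi(0))\|_2^2 .
\end{split}
\end{equation}
It is global if this holds for every $T$.
\end{defi}

We write $\dot u:=\pa_tu+u\cdot\na u$ and $Y(v):=\frac12\|\na v\|_2^2+J(v)$. Our main result gives uniqueness in the plane at the energy level, for every potential.

\begin{thm}\label{thm1}
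Let $d=2$ and let $G$ satisfy \eqref{G}. Let $u_0\in L^2$ be solenoidal, and let $\rho_0$ be measurable with $0<M_1\le\rho_0\le M_2$. Then \eqref{sys} has a global weak solution, and it is the only weak solution on any interval $[0,T]$. Moreover $u\in C([0,T];L^2)$ and
\begin{equation}\label{reg1}
\begin{split}
&\sup_{0<t\le T}\bigl(t\,Y(u)+t^2\|u\|_{H^2}^2\bigr)\\
&\quad+\int_0^T\Bigl(t\|u\|_{H^2}^2+t\|(\pa_tu,\dot u)\|_2^2+t^2\|(\pa_tu,\dot u)\|_{H^1}^2\Bigr)dt<\infty .
\end{split}
\end{equation}
\end{thm}

If the initial dissipation is finite, the density may vanish, and two classes of three-dimensional models can be included.

\begin{thm}\label{thm2}
Let $G$ satisfy \eqref{G} and suppose that
\begin{equation}\label{data2}
0\le\rho_0\le M_2,\qquad \int_{\T^d}\rho_0\,dx>0,\qquad u_0\in H^1_\sigma,\qquad J(u_0)<\infty .
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(i)] $d=2$;
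\item[(ii)] $d=3$ and $G(\na u)=\frac\kappa p|\curl u|^p$, with $\kappa>0$ and $p\ge\frac{11}5$;
\item[(iii)] $d=3$ and $G(A)\ge e^{c|A+A^T|}-C$ for some constants $c,C>0$.
\end{enumerate}
Then \eqref{sys} has a global weak solution, and it is the only weak solution on any interval $[0,T]$. Moreover
\begin{equation}\label{reg2}
\begin{split}
&\sup_{0<t\le T}\bigl(Y(u)+t\|u\|_{H^2}^2\bigr)\\
&\quad+\int_0^T\Bigl(\|u\|_{H^2}^2+\|\sqrt\rho\,(\pa_tu,\dot u)\|_2^2+t\|(\pa_tu,\dot u)\|_{H^1}^2\Bigr)dt<\infty .
\end{split}
\end{equation}
\end{thm}

In case (ii) the viscous term is $\curl\bigl((1+\kappa|\curl u|^{p-2})\curl u\bigr)$. For $p=4$ this is the rotational model proposed in \cite{La}. The uniqueness statements also apply to distributional solutions of Leray--Hopf type.

\begin{cor}\label{cor}
Let the assumptions of Theorem \ref{thm1} or Theorem \ref{thm2} hold. Let $(\rho,u)$ belong to the spaces in Definition \ref{defweak}, and let $\Sigma\in L^1((0,T)\times\T^d)$ satisfy $\Sigma\in\pa G(\na u)$ almost everywhere. If \eqref{sys} holds in the sense of distributions, and \eqref{ener} holds with $\le$ for almost every $t$, then $(\rho,u)$ is the solution given by that theorem.
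\end{cor}

\begin{rmk}
Convexity gives an $H^2$ estimate for the velocity, but no Lipschitz estimate. We therefore compare two densities through the distance between the two flows, and cut one velocity at a frequency $\la$. For $L^2$ data the cut moves with time: $\la=2^nt^{-1/2}$. The high frequencies then contribute an error of size $2^{-n}$. The low frequencies have a gradient of size $\sqrt n\,\ve(t)/t$, with $\ve\in L^2(dt/t)$. This need not be integrable in time. However, after the distance is divided by its natural scale, its growth is at most $\exp(Cn\int_0^t\ve^2\,ds/s)$. For small $t$ the factor $2^{-n}$ wins as $n\to\infty$.

Several ingredients come from the Newtonian theory. The weighted estimates follow \cite{PZZ,DM}. The relative energy method is used in \cite{CSV,HSWZ,Sk}, and the measurement of the density difference in $W^{-1,4}$ is taken from \cite{HSWZ}. Logarithmic frequency splittings appear in \cite{CL} for flows, and in \cite{Da,AGZ} in uniqueness proofs with Besov densities.
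\end{rmk}

\begin{rmk}
The proofs use both the periodic setting and the Newtonian part of the stress. We do not treat $L^2$ data together with vacuum. Nor do we settle uniqueness for $G(\na u)=\kappa|Du|^p$ in three dimensions. For that law, Proposition \ref{propLL} gives it only under the additional condition \eqref{LL}.
\end{rmk}

Section \ref{s2} contains the tools, including the estimates for the stationary problem. In Section \ref{s3} we prove the a priori bounds and construct solutions. Section \ref{s4} compares such a solution with an arbitrary weak one, and Section \ref{s5} completes the proofs.

\medskip
\noindent{\bf Notations:} We write $\|\cdot\|_q$ for the norm of $L^q(\T^d)$ and $(\cdot,\cdot)$ for the $L^2$ pairing. Inside a norm, $(f,g)$ denotes the pair. The space $H^1_\sigma$ consists of the solenoidal fields in $H^1(\T^d)$, with arbitrary mean. The relation $a\lesssim b$ stands for $a\le Cb$, where $C$ may depend on $G$, $T$ and the size of the data, but never on the parameters $n$ and $\la$.

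\section{Preliminaries}\label{s2}

\subsection{Frequency truncation}
Fix an even function $\chi\in C_c^\infty(\R^d)$ equal to $1$ near the origin. For $\la\ge1$, let $S_\la$ be the Fourier multiplier with symbol $\chi(\cdot/\la)$.

\begin{lem}\label{lemS}
For $s\in\{1,2\}$ and $q\ge1$, with constants independent of $q$,
\begin{equation}\label{S1}
\|v-S_\la v\|_4\lesssim\la^{\frac d4-s}\|v\|_{H^s},\qquad \|S_\la v\|_\infty\lesssim\la^{\frac dq}\|v\|_q .
\end{equation}
If $d=2$ and $1\le\la_0\le\la$, then
\begin{equation}\label{S2}
\|S_\la v\|_\infty\lesssim\la_0\|v\|_2+\bigl(1+\log(\la/\la_0)\bigr)^{\frac12}\|v\|_{H^1}.
\end{equation}
If $d=3$ and $\dv v=0$, then
\begin{equation}\label{S3}
\|S_\la\na v\|_\infty\lesssim(1+\log\la)\|\curl v\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
The estimates \eqref{S1} follow from $H^{d/4}\subset L^4$ and from Bernstein's inequality, see \cite{BCD}. For \eqref{S2}, apply the Cauchy--Schwarz inequality to the Fourier series, separately for $|k|\le\la_0$ and for $\la_0<|k|\lesssim\la$. Finally, $S_\la\na v$ is a sum of $O(1+\log\la)$ dyadic blocks. By the Biot--Savart law each block is the convolution of $\curl v$ with a kernel of uniformly bounded $L^1$ norm. This gives \eqref{S3}.
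\end{proof}

We denote by $F_n$ the $n$-th Fej\'er mean. Its kernel is nonnegative with integral one. By Jensen's inequality, convolution with any such kernel does not increase $J$.

We also use the weighted Poincar\'e inequality
\begin{equation}\label{poinc}
\|v\|_{W^{1,q}}\lesssim\|\na v\|_q+\|\sqrt\rho\,v\|_2\qquad(2\le q<\infty).
\end{equation}
Its constant depends on $q$, on an upper bound for $\rho\ge0$ and on a lower bound for $\int\rho$. To prove it, write $\langle v\rangle\int\rho=\int\rho v-\int\rho(v-\langle v\rangle)$, where $\langle v\rangle$ is the mean of $v$.

\subsection{Flows of Sobolev vector fields}
We recall three facts from DiPerna and Lions \cite{DL}; see also \cite[Chapter 2]{PLL}. Let $u\in L^2(0,T;H^1_\sigma)$, regarded as a periodic field on $\R^d$, and let $\rho_0\in L^\infty$.
\begin{itemize}
\item There is a flow $X(t,y)=y+\int_0^tu(s,X(s,y))\,ds\in\R^d$, unique up to a null set of $y$, which induces measure preserving maps of $\T^d$.
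\item The transport equation has a unique bounded distributional solution. It belongs to $C([0,T];L^q)$ for all $q<\infty$ and satisfies $\rho(t,X(t,y))=\rho_0(y)$. In particular, its mass and its upper and lower bounds are conserved.
\item Let $u_n$ be bounded in $L^2(0,T;H^1_\sigma)$ and converge to $u$ in $L^1$. Let $\rho_{0,n}$ be bounded in $L^\infty$ and converge to $\rho_0$ in $L^1$. Then $\rho_n\to\rho$ in $C([0,T];L^q)$ for all $q<\infty$.
\end{itemize}

\begin{lem}\label{lemflow}
Let $u,\bar u\in L^2(0,T;H^1_\sigma)$ have flows $X,\bar X$, and let them transport the same $\rho_0$ to $\rho,\bar\rho$. Put $w=u-\bar u$ and $\delta(t)=\|X(t)-\bar X(t)\|_4$. Then $\delta$ is absolutely continuous,
\begin{equation}\label{d0}
\delta(t)\le\int_0^t(\|u\|_4+\|\bar u\|_4)\,ds,
\end{equation}
and for almost every $t$ and every $\la\ge1$,
\begin{equation}\label{d1}
\delta'\le\|w\|_4+\|S_\la D\bar u\|_\infty\,\delta+2\|\bar u-S_\la\bar u\|_4 .
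\end{equation}
Furthermore, for every $f\in W^{1,4/3}$,
\begin{equation}\label{d2}
\Bigl|\int(\rho-\bar\rho)(t)\,f\,dx\Bigr|\le C\|\rho_0\|_\infty\,\delta(t)\,\|\na f\|_{4/3}.
\end{equation}
\end{lem}

\begin{proof}
Let $\xi=X-\bar X$. The flows preserve measure, so $\pa_t\xi=u(X)-\bar u(\bar X)$ belongs to $L^2(0,T;L^4)$. This gives the absolute continuity and \eqref{d0}. With $r=\bar u-S_\la\bar u$ we have
$$
\xi\cdot\pa_t\xi=\xi\cdot\bigl(w(X)+r(X)-r(\bar X)\bigr)+\int_0^1\xi\cdot(S_\la D\bar u)(\bar X+\theta\xi)\,\xi\,d\theta .
$$
Multiplying by $|\xi|^2$, integrating in $y$ and using H\"older's inequality, we get \eqref{d1}.

The integral in \eqref{d2} equals $\int\rho_0\,(f(X)-f(\bar X))\,dy$. As in \cite{CDL}, we use the inequality
$$
|f(x)-f(x')|\le C|x-x'|\bigl(\mathcal M|\na f|(x)+\mathcal M|\na f|(x')\bigr),
$$
valid for $x,x'$ outside a null set, where $\mathcal M$ is the maximal operator. Since $\mathcal M$ is bounded on $L^{4/3}(\T^d)$, H\"older's inequality gives \eqref{d2}.
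\end{proof}

\subsection{The stationary problem}
Given $f\in L^2$, we consider fields $v\in H^1_\sigma$ with $J(v)<\infty$ such that
\begin{equation}\label{stat}
\bigl(\na v,\na(\phi-v)\bigr)+J(\phi)-J(v)\ge(f,\phi-v)\qquad\text{for all }\phi\in H^1_\sigma .
\end{equation}
Taking $\phi-v$ constant shows that $f$ has zero mean. Testing two solutions against each other shows that $\na v$ is determined by $f$. The next lemma is a standard use of translation invariance, in the spirit of \cite{Br}.

\begin{lem}\label{lemH2}
Every solution of \eqref{stat} satisfies $\|\na^2v\|_2\le\|f\|_2$.
\end{lem}

\begin{proof}
Take $\phi=e^{\tau\Delta}v$, so that $J(\phi)\le J(v)$. Let $L_\tau=(1-e^{\tau\Delta})/\tau$. Since $0\le L_\tau\le-\Delta$, we obtain
$$
(\na v,\na L_\tau v)\le\|f\|_2\|L_\tau v\|_2\le\|f\|_2\,(\na v,\na L_\tau v)^{\frac12}.
$$
Now let $\tau\to0$ and apply Fatou's lemma to the Fourier series.
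\end{proof}

For the rotational potential more is true. Bounds of the following type go back to Uhlenbeck \cite{Uh} and to Cianchi and Maz'ya \cite{CM}. We include a proof because we need their precise dependence on $f$.

\begin{lem}\label{lemrot}
Let $d=3$ and $G(\na v)=\frac\kappa p|\curl v|^p$ with $p>2$. If $f\in L^4$ and $v$ solves \eqref{stat}, then
\begin{equation}\label{rot}
\|\curl v\|_\infty\le C\|f\|_4,\qquad \|\curl v\|_{6(p-1)}^{p-1}\le C\|f\|_2,
\end{equation}
where $C$ depends only on $p$ and $\kappa$.
\end{lem}

\begin{proof}
\noindent{\bf Step 1.} Truncation.

Fix $m>0$. Let $\zeta$ be smooth, bounded, concave and nondecreasing on $[0,\infty)$, with $\zeta(s)=s$ for $s\le m$. Put $a(s)=1+\kappa\zeta(s)^{p-2}$. By concavity, $0\le sa'(s)\le(p-2)a(s)$. Let $\tilde v$ minimize
$$
\int_{\T^3}\int_0^{|\curl\phi|}sa(s)\,ds\,dx-(f,\phi)
$$
among the fields $\phi\in H^1_\sigma$ of zero mean. Since $\|\curl\phi\|_2=\|\na\phi\|_2$, the field $\tilde v$ solves \eqref{stat} for another potential satisfying \eqref{G}. By Lemma \ref{lemH2}, $\omega:=\curl\tilde v$ satisfies $\|\omega\|_{H^1}\le C\|f\|_2$.

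Write $s=|\omega|$, $H=a(s)\omega$ and $r=|H|$. The map $\omega\mapsto H$ is $C^1$. Its derivative is symmetric, with eigenvalues in $[a,(p-1)a]$. Let $B$ be the inverse of this derivative. Then $H\in H^1$ and
\begin{equation}\label{Heq}
\curl H=\mathbb Pf,\qquad \pa_k\omega=B\pa_kH,\qquad |\na r|=(a+sa')|\na s|,
\end{equation}
where $\mathbb P$ is the Leray projector. The first identity is the Euler--Lagrange equation.

\noindent{\bf Step 2.} The $L^\infty$ bound.

For $\ell>0$ let $\theta=(1-\ell/r)_+$ and $W=\theta H\in H^1$. Since $\dv\omega=0$, we have $\int\pa_k\omega_j\,\pa_jW_k\,dx=0$, with summation over repeated indices. With $e=H/r$ this reads
\begin{equation}\label{null}
\int_{\{r>\ell\}}\Bigl(\theta\,\pa_k\omega_j\,\pa_jH_k+(1-\theta)\,e_k\pa_k\omega\cdot\na r\Bigr)dx=0 .
\end{equation}
Let $R_k=\na H_k-\pa_kH$, so that $\sum_k|R_k|^2=2|\mathbb Pf|^2$. Then
$$
\pa_k\omega_j\,\pa_jH_k=B\pa_kH\cdot(\pa_kH+R_k),\qquad
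e_k\pa_k\omega\cdot\na r=B(\na r-e_kR_k)\cdot\na r .
$$
We apply Young's inequality to the form $B$ and use $|\na H|\ge|\na r|\ge a|\na s|$ and $a\ge1$. Both expressions are then bounded from below by
$$
\frac{|\na r|^2}{2(p-1)a}-\frac{|\mathbb Pf|^2}{a}\ge\frac{|\na s|^2}{2(p-1)}-|\mathbb Pf|^2 .
$$
As $r$ is a strictly increasing function of $s$, \eqref{null} gives, for every $b>0$,
$$
\int_{\{s>b\}}|\na s|^2\,dx\le2(p-1)\int_{\{s>b\}}|\mathbb Pf|^2\,dx\le C\|f\|_4^2\,|\{s>b\}|^{\frac12}.
$$
If $b>2\|s\|_1$, then $(s-b)_+$ vanishes on at least half of the torus. Sobolev's inequality therefore yields, for $b'>b>2\|s\|_1$,
$$
|\{s>b'\}|\le C\,\frac{\|f\|_4^6}{(b'-b)^6}\,|\{s>b\}|^{\frac32}.
$$
By Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS},
$$
\|s\|_\infty\le2\|s\|_1+C\|f\|_4\le C\|f\|_4,
$$
with $C$ independent of $m$. Choose $m$ larger than this bound. Then $H=(1+\kappa|\omega|^{p-2})\omega$, so by convexity $\tilde v$ solves the original problem \eqref{stat}. Hence $\omega=\curl v$, and the first estimate is proved.

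\noindent{\bf Step 3.} The second estimate.

We have $\dv H=a'(s)\,\omega\cdot\na s$, so \eqref{Heq} gives $|\dv H|\le\frac{p-2}{p-1}|\na H|$. From $\|\na H\|_2^2=\|\dv H\|_2^2+\|\curl H\|_2^2$ we conclude that $\|\na H\|_2\le C\|f\|_2$. Also
$$
\kappa\|\omega\|_p^p\le(H,\omega)=(f,\tilde v)\le C\|f\|_2\|\omega\|_p,
$$
so that $\|H\|_1\le C\|f\|_2$. Thus $\|H\|_6\le C\|f\|_2$, and the claim follows from $\kappa|\omega|^{p-1}\le|H|$.
\end{proof}

\section{A priori estimates}\label{s3}

We use the semi-Galerkin scheme of \cite{AKM}. Let $V_n$ be the space of solenoidal trigonometric polynomials of degree at most $n$ in each variable. Put $u_{0,n}=F_nu_0$, and let $\rho_{0,n}$ be $1/n$ plus a mollification of $\rho_0$ at scale $1/n$. Let $G_n$ be a mollification of $G$ by an even nonnegative kernel. Then $G_n$ is smooth and convex, and $G_n\ge G$. We take the kernel so concentrated that $G_n\le G+1/n$ on the ball of radius $n+\|\na u_{0,n}\|_\infty$. We define $J_n$ and $Y_n$ with $G_n$ in place of $G$.

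The approximate solution consists of $u_n(t)\in V_n$ and of the density $\rho_n$ transported by $u_n$, with data $(\rho_{0,n},u_{0,n})$, such that
\begin{equation}\label{gal}
(\rho_n\dot u_n,\phi)+\bigl(\na u_n+G_n'(\na u_n),\na\phi\bigr)=0\qquad\text{for all }\phi\in V_n .
\end{equation}
Since $\rho_n\ge1/n$, the usual fixed point argument gives a smooth local solution. Taking $\phi=u_n$ and using convexity, we find
\begin{equation}\label{gen}
\frac12\frac{d}{dt}\|\sqrt{\rho_n}\,u_n\|_2^2+\|\na u_n\|_2^2+J_n(u_n)\le J_n(0)\le1 .
\end{equation}
Hence the solution is global.

We now drop the index $n$ and write
$$
Y=Y_n(u),\quad k=\|u\|_{H^1},\quad h=\|u\|_{H^2},\quad y=\|\sqrt\rho\,\pa_tu\|_2,\quad Q=\|\pa_tu\|_{H^1}.
$$
By \eqref{gen} and \eqref{poinc},
\begin{equation}\label{basic}
\|\sqrt\rho\,u\|_2\lesssim1,\qquad k^2\lesssim1+Y,\qquad \int_0^TY\,dt\lesssim1,\qquad Q\lesssim\|\na\pa_tu\|_2+y .
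\end{equation}
The choice $\phi=-\Delta u$ in \eqref{gal}, together with $G_n''\ge0$, gives $\|\na^2u\|_2\le\|\rho\dot u\|_2$. Hence
\begin{equation}\label{gH2}
h\lesssim1+y+\|u\cdot\na u\|_2 .
\end{equation}
The choice $\phi=\pa_tu$ gives
\begin{equation}\label{gY}
Y'+\tfrac12y^2\le\tfrac12\|\sqrt\rho\,u\cdot\na u\|_2^2 .
\end{equation}
Finally we differentiate \eqref{gal} in time and take $\phi=\pa_tu$. The term containing $G_n''$ is again nonnegative. Using $\pa_t\rho=-\dv(\rho u)$, we obtain
\begin{equation}\label{gt}
\begin{split}
\tfrac12(y^2)'+\|\na\pa_tu\|_2^2
&\le-\int\rho u\cdot\na(\dot u\cdot\pa_tu)\,dx-\int\rho(\pa_tu\cdot\na u)\cdot\pa_tu\,dx\\
&\lesssim I_1+I_2+I_3+I_4,
\end{split}
\end{equation}
where
\begin{align*}
I_1&=\int\rho|u||\pa_tu||\na\pa_tu|\,dx,& I_2&=\int\rho|\na u||\pa_tu|^2\,dx,\\
I_3&=\int|\pa_tu|\bigl(|u||\na u|^2+|u|^2|\na^2u|\bigr)dx,& I_4&=\int|u|^2|\na u||\na\pa_tu|\,dx .
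\end{align*}

\begin{prop}\label{prop31}
Under the assumptions of Theorem \ref{thm1}, the approximate solutions satisfy \eqref{reg1} uniformly in $n$, for every $T$.
\end{prop}

\begin{proof}
Here $\rho\ge M_1$, so $\|u\|_2\lesssim1$ and $\|\pa_tu\|_2\lesssim y$. The planar Gagliardo--Nirenberg inequalities give
\begin{gather*}
k^2+\|u\|_\infty^2\lesssim h,\qquad \|u\|_4^2\lesssim k,\qquad \|u\|_8^2\lesssim k^{\frac32},\\
\|\na u\|_4^2\lesssim kh,\qquad \|\pa_tu\|_4^2\lesssim yQ .
\end{gather*}
In particular $\|u\cdot\na u\|_2^2\lesssim k^2h$. By \eqref{gH2}, \eqref{gY} and Young's inequality,
\begin{equation}\label{a1}
h\lesssim1+y+k^2,\qquad Y'+c(y^2+h^2)\le C(1+k^2)(1+Y).
\end{equation}
We multiply the second inequality by $t$. Gronwall's lemma and \eqref{basic} yield
\begin{equation}\label{a2}
\sup_{0<t\le T}t\,(Y+k^2)+\int_0^Tt\,(y^2+h^2)\,dt\lesssim1 .
\end{equation}

Next, H\"older's inequality gives
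\begin{gather*}
I_1\lesssim k^{\frac12}y^{\frac12}Q^{\frac32},\qquad I_2\lesssim kyQ,\\
I_3\lesssim(kyQ)^{\frac12}kh,\qquad I_4\lesssim k^2h^{\frac12}Q\lesssim khQ .
\end{gather*}
Therefore \eqref{gt} implies
$$
(y^2)'+cQ^2\le C(1+k^2)y^2+Ck^2h^2 .
$$
We multiply by $t^2$. The source terms $ty^2$ and $(tk^2)(th^2)$ are integrable by \eqref{a2}, so
$$
\sup_{0<t\le T}t^2y^2+\int_0^Tt^2Q^2\,dt\lesssim1 .
$$
With \eqref{a1} and \eqref{a2} this gives $th\lesssim1$. The bounds for $\dot u$ follow from $\|u\cdot\na u\|_2\lesssim h$, $\|\na(u\cdot\na u)\|_2\lesssim h^{3/2}$ and $t^2h^3\lesssim th^2$.
\end{proof}

\begin{prop}\label{prop32}
Let $d\in\{2,3\}$ and assume \eqref{G} and \eqref{data2}. There is $T_0>0$ such that the approximate solutions satisfy \eqref{reg2} on $[0,T_0]$, uniformly for large $n$. The time $T_0$ depends only on $M_2$, on $\int\rho_0$, and on upper bounds for $\|\sqrt{\rho_0}\,u_0\|_2$ and $Y(u_0)$.
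\end{prop}

\begin{proof}
We have $Y_n(u_{0,n})\le Y(u_0)+1/n$ and
$$
\|u\cdot\na u\|_2^2\le\|u\|_6^2\|\na u\|_3^2\lesssim k^3h .
$$
Thus \eqref{gH2} and \eqref{gY} give $Y'+c(y^2+h^2)\le C(1+Y)^3$. For a time $T_0\le1$ as in the statement, it follows that
$$
\sup_{[0,T_0]}(Y+k)+\int_0^{T_0}(y^2+h^2)\,dt\lesssim1,\qquad h\lesssim1+y .
$$
On this interval,
\begin{align*}
I_1+I_2&\lesssim(\|u\|_\infty+\|\na u\|_3)\,yQ\lesssim hyQ,\\
I_3+I_4&\lesssim\bigl(\|u\|_6\|\na u\|_2\|\na u\|_6+\|u\|_6^2\,h\bigr)Q\lesssim hQ .
\end{align*}
Hence $(y^2)'+cQ^2\le C(1+h^2)(1+y^2)$. Multiplying by $t$ and using Gronwall's lemma, we bound $ty^2$, $th^2$ and $\int_0^{T_0}tQ^2\,dt$. The bounds for $\dot u$ follow from $\|u\cdot\na u\|_2^2\lesssim h$, $\|u\cdot\na u\|_{H^1}\lesssim h^2$ and $th^4\lesssim h^2$.
\end{proof}

\begin{defi}
A weak solution on $[0,T]$ is called strong if it has the following properties.
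\begin{itemize}
\item For every $\tau\in(0,T)$, $u\in H^1(\tau,T;H^1)$ and $J(u)$ is bounded on $[\tau,T]$.
\item Inequality \eqref{VI} holds for every $t>0$. It also holds with any $\tau\in(0,T)$ as initial time and $(\rho,u)(\tau)$ as data.
\item For almost every $t$, $u(t)$ solves \eqref{stat} with $f=-\rho\dot u(t)$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop33}
Under the assumptions of Theorem \ref{thm1} there is a global strong solution satisfying \eqref{reg1}. Under those of Proposition \ref{prop32} there is a strong solution on $[0,T_0]$ satisfying \eqref{reg2} and, for all $t\in(0,T_0]$,
\begin{equation}\label{Yineq}
Y(u(t))+\frac12\int_0^t\|\sqrt\rho\,\pa_tu\|_2^2\,ds\le Y(u_0)+\frac12\int_0^t\|\sqrt\rho\,u\cdot\na u\|_2^2\,ds .
\end{equation}
\end{prop}

\begin{proof}
Let $T$ be arbitrary in the first case and $T=T_0$ in the second. For each $\tau>0$, the sequence $u_n$ is bounded in $L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1)$. By Ascoli's theorem, a diagonal subsequence converges to some $u$ in $C([\tau,T];W^{1,4})$ and weakly in $H^1(\tau,T;H^1)$, for all $\tau$ and $T$. Being bounded in $L^2(0,T;H^1)$, it also converges in $L^1(0,T;H^1)$. Consequently $\rho_n\to\rho$ in $C([0,T];L^q)$ for $q<\infty$, where $\rho$ is transported by $u$, and $\rho_n\dot u_n\to\rho\dot u$ weakly in $L^2(\tau,T;L^2)$. The bounds \eqref{reg1} and \eqref{reg2} pass to the limit, because $J\le J_n$ and $J$ is lower semicontinuous.

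If $\phi(t)\in V_n$, then \eqref{gal} and convexity give
\begin{equation}\label{gVI}
(\rho_n\dot u_n,u_n-\phi)+\bigl(\na u_n,\na(u_n-\phi)\bigr)+J(u_n)\le J_n(\phi).
\end{equation}
The first term equals
$$
\frac12\frac d{dt}\|\sqrt{\rho_n}\,(u_n-\phi)\|_2^2+\bigl(\rho_n(\pa_t\phi+u_n\cdot\na\phi),u_n-\phi\bigr).
$$
Fix a smooth $\phi$ with values in some $V_m$, and integrate from $0$, or from $\tau$, to $t$. The last pairing is uniformly bounded by \eqref{basic} and converges at each positive time. We treat $\|\na u_n\|_2^2+J(u_n)$ by Fatou's lemma, and we have $J_n(\phi)\to J(\phi)$ uniformly in time. This proves \eqref{VI} for such $\phi$. A general smooth $\phi$ is reached by truncating its Fourier series.

Next we take $\phi$ independent of time and integrate \eqref{gVI} over an arbitrary compact subinterval of $(0,T]$. In the limit we find that, for almost every $t$, \eqref{stat} holds for all $\phi$ in a countable set which is dense in every $V_m$. By continuity it holds on each $V_m$. For $\phi\in H^1_\sigma$ we apply it to $F_m\phi$ and use $J(F_m\phi)\le J(\phi)$.

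Finally, \eqref{Yineq} is the limit of the integral of \eqref{gY}. The right-hand side of \eqref{gY} converges at each positive time. It is also bounded by $C\|u_n\|_{H^2}$, and hence is uniformly integrable.
\end{proof}

\section{Comparison of two solutions}\label{s4}

In this section $(\bar\rho,\bar u)$ is a strong solution and $(\rho,u)$ is a weak solution on $[0,T]$, with the same data. We assume that we are in one of the following situations:
\begin{itemize}
\item[(A)] the assumptions of Theorem \ref{thm1} hold and $\bar u$ satisfies \eqref{reg1};
\item[(B)] $d\in\{2,3\}$, the data satisfy \eqref{data2}, and $\bar u$ satisfies \eqref{reg2}.
\end{itemize}
We put $w=u-\bar u$ and $g=\pa_t\bar u+\bar u\cdot\na\bar u$, and we define $\delta$ as in Lemma \ref{lemflow}.

\begin{lem}\label{lemrel}
We have $\|\sqrt{\rho_0}\,(\bar u(t)-u_0)\|_2\to0$ as $t\to0$. For almost every $t$,
\begin{equation}\label{rel}
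\begin{split}
\|\sqrt\rho\,w(t)\|_2^2+\int_0^t\|\na w\|_2^2\,ds
&\lesssim\int_0^t\!\!\int\rho|w|^2|\na\bar u|\,dx\,ds\\
&\quad+\int_0^t\delta\,\bigl(\|\na g\|_2\|w\|_4+\|g\|_4\|\na w\|_2\bigr)ds .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Use \eqref{VI} for $(\bar\rho,\bar u)$ with $\phi=F_mu_0$. Letting $t\to0$ and then $m\to\infty$, we get $\|\sqrt{\bar\rho(t)}\,(\bar u(t)-u_0)\|_2\to0$. In case (A) we may replace $\bar\rho(t)$ by $\rho_0$, since both lie between $M_1$ and $M_2$. In case (B) we may do so because $\bar u(t)-u_0$ is bounded in $L^4$ and $\bar\rho(t)\to\rho_0$ in $L^2$. This proves the first assertion.

Inequality \eqref{VI} extends to all $\phi\in H^1(0,T;H^1_\sigma)$ for which $J(\phi)$ is bounded. Indeed, extend $\phi$ by its end values and mollify it in $(t,x)$ at scale $\theta$. The resulting fields $\phi_\theta$ converge in $H^1(0,T;H^1)$, which suffices for all terms not containing $J$. By Jensen's inequality, $\int_0^tJ(\phi_\theta)\,ds\le\int_{-\theta}^{t+\theta}J(\phi)\,ds$.

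We may therefore take $\phi(s)=\bar u(\max(s,\tau))$ in \eqref{VI} for $(\rho,u)$. For almost every $s>\tau$, inequality \eqref{stat} for $\bar u(s)$, tested with $u(s)$, says that
$$
(\na\bar u,\na w)+J(u)-J(\bar u)\ge-(\bar\rho g,w).
$$
So on $(\tau,t)$ the sum of the integrands in \eqref{VI} is at least
\begin{equation}\label{rel2}
\|\na w\|_2^2+(\rho\,w\cdot\na\bar u,w)+\bigl((\rho-\bar\rho)g,w\bigr).
\end{equation}
On $(0,\tau)$, with $v=\bar u(\tau)$, it is at least $-N_\tau$, where
$$
N_\tau=M_2\|\na v\|_2\|u\|_4(\|u\|_4+\|v\|_4)+\|\na v\|_2^2+J(v).
$$
The function $\|\bar u\|_{H^1}^2+J(\bar u)$ is integrable, by \eqref{VI} with $\phi=0$. Hence there is a sequence $\tau\to0$ along which $\tau(\|v\|_{H^1}^2+J(v))\to0$.

Along this sequence $\int_0^\tau N_\tau\,ds\to0$. In case (A) this holds because $\|v\|_4^4\lesssim\|v\|_{H^1}^2$, so that
$$
N_\tau\lesssim\|v\|_{H^1}^2+J(v)+\|u\|_4^4,
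$$
and $u\in L^4(0,T;L^4)$. In case (B) it holds because $v$ is bounded in $H^1$ and $u\in L^2(0,T;L^4)$. The right-hand side of \eqref{VI} tends to zero by the first assertion. Applying \eqref{d2} with $f=g\cdot w$ to the last term of \eqref{rel2}, we obtain \eqref{rel}.
\end{proof}

We shall use the quantity
$$
E(t)^2:=\esssup_{0<s<t}\|\sqrt\rho\,w(s)\|_2^2+\int_0^t\|w\|_{H^1}^2\,ds .
$$
By \eqref{poinc}, it is bounded by a constant times the right-hand side of \eqref{rel}.

\begin{prop}\label{propLL}
Let $t_0\in[0,T)$, with $t_0>0$ in case (A), and suppose that $w=0$ almost everywhere on $(0,t_0)$. Assume that for some $\gamma\in L^1(t_0,T)$,
\begin{equation}\label{LL}
\|S_\la D\bar u(t)\|_\infty\le\gamma(t)\log\la\qquad\text{for all }\la\ge2\text{ and almost every }t\in(t_0,T).
\end{equation}
Then $(\rho,u)=(\bar\rho,\bar u)$ on $[0,T]$.
\end{prop}

\begin{proof}
It suffices to show that $w$ vanishes slightly beyond $t_0$. The same argument then applies at the supremum of the times up to which $w=0$, if this supremum is less than $T$. The two flows agree on $[0,t_0]$, and this interval contributes nothing to \eqref{rel}. We may thus translate $t_0$ to $0$. After this translation,
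$$
\eta(t)^2:=\int_0^t\bigl(\|\bar u\|_{H^2}^2+s\|g\|_{H^1}^2\bigr)ds
$$
is finite in both cases, and it tends to zero with $t$. Put $Z(t)=\sup_{0<s\le t}s^{-1/2}\delta(s)$. This is finite by \eqref{d0}.

We have $\int\rho|w|^2|\na\bar u|\,dx\lesssim\|\na\bar u\|_3\|\sqrt\rho\,w\|_2\|w\|_6$. So \eqref{rel} gives
$$
E^2\lesssim\eta E^2+\eta ZE,
$$
and $E\le C\eta Z$ for small $t$. We now integrate \eqref{d1}, divide by $\sqrt t$, and use \eqref{S1} and \eqref{LL}. This gives
$$
Z(t)\le CE(t)+\log\la\int_0^t\gamma Z\,ds+C\la^{-1}\eta(t).
$$
Choose $t_1>0$, independent of $\la$, such that $CE\le Z/2$ on $(0,t_1]$ and $\int_0^{t_1}\gamma\,ds\le1/4$. By Gronwall's lemma,
$$
Z(t_1)\le C\la^{-1}\exp\Bigl(2\log\la\int_0^{t_1}\gamma\,ds\Bigr)\le C\la^{-\frac12}.
$$
Letting $\la\to\infty$ gives $Z(t_1)=0$, and hence $E(t_1)=0$. The equality of the densities follows from that of the velocities.
\end{proof}

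It remains to treat the initial time in case (A), where $\|\bar u\|_{H^2}$ need not even be integrable.

\begin{prop}\label{propcrit}
In case (A) there is $t_1>0$ such that $w=0$ almost everywhere on $(0,t_1)$.
\end{prop}

\begin{proof}
We work with $t\le\min(1,T)$ and put
\begin{gather*}
\ve(t)=t^{\frac12}\|\bar u\|_{H^1}+t\|\bar u\|_{H^2}+t\|g\|_2+t^{\frac32}\|g\|_{H^1},\qquad
\eta(t)^2=\int_0^t\ve^2\,\frac{ds}s,\\
z(t)=t^{-\frac34}\delta(t),\qquad \Psi(t)=\sup_{0<s\le t}z^4+\int_0^tz^4\,\frac{ds}s .
\end{gather*}
By \eqref{reg1}, $\eta(t)\to0$ as $t\to0$. Both $u$ and $\bar u$ belong to $L^4(0,T;L^4)$. From \eqref{d0}, H\"older's inequality and Hardy's inequality, we see that $z(t)\to0$ as $t\to0$ and that $\Psi$ is finite.

\noindent{\bf Step 1.} The estimate of the velocity difference.

Since $\rho\ge M_1$, Ladyzhenskaya's inequality gives $\|w\|_{L^4(0,t;L^4)}\lesssim E(t)$. It also gives $\|g(s)\|_4\lesssim s^{-5/4}\ve(s)$. Therefore \eqref{rel} implies
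\begin{align*}
E(t)^2&\lesssim\int_0^t\frac{\ve}{s^{1/2}}\Bigl(\|w\|_4^2+\frac z{s^{1/4}}\|w\|_4+z\|\na w\|_2\Bigr)ds\\
&\lesssim\eta(t)\bigl(E(t)^2+\Psi(t)^{\frac14}E(t)\bigr).
\end{align*}
For small $t$ we conclude that
\begin{equation}\label{c1}
\int_0^t\|w\|_4^4\,ds\lesssim E(t)^4\lesssim\eta(t)^4\,\Psi(t).
\end{equation}

\noindent{\bf Step 2.} The estimate of the distance between the flows.

Let $n\ge1$. At time $t$ we choose $\la_0=t^{-1/2}$ and $\la=2^nt^{-1/2}$. Write $\beta(t)=t\|\bar u\|_{H^2}$. Applying \eqref{S2} to $D\bar u$, and \eqref{S1} with $s=2$, we get
$$
\|S_\la D\bar u\|_\infty\lesssim\sqrt n\,\frac{\ve}t,\qquad
\|\bar u-S_\la\bar u\|_4\lesssim2^{-n}t^{-\frac14}\beta .
$$
Inserting these bounds into \eqref{d1}, we find
$$
z'+\frac3{4t}\,z\le t^{-\frac34}\|w\|_4+C\sqrt n\,\frac\ve t\,z+C2^{-n}\frac\beta t .
$$
We multiply by $4z^3$. The left-hand side then contains the term $3z^4/t$. We apply Young's inequality to each term on the right so that it produces at most $\frac23z^4/t$. This yields
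$$
(z^4)'+\frac{z^4}t\le C\|w\|_4^4+Cn\,\frac{\ve^2}t\,z^4+C2^{-4n}\frac{\beta^4}t .
$$
By \eqref{reg1}, $\beta$ is bounded, so $\beta^4\lesssim\ve^2$. Integrating from $0$ and using \eqref{c1}, we obtain
$$
\Psi(t)\le C_0\,\eta(t)^4\Psi(t)+C_0\,n\int_0^t\frac{\ve^2}s\,\Psi\,ds+C_02^{-4n},
$$
where $C_0$ does not depend on $n$.

\noindent{\bf Step 3.} The limit $n\to\infty$.

Fix $t_1>0$ such that \eqref{c1} holds on $(0,t_1]$ and $C_0\bigl(\eta(t_1)^2+\eta(t_1)^4\bigr)\le1/2$. By Gronwall's lemma,
$$
\Psi(t_1)\le2C_0\,2^{-4n}\exp\bigl(2C_0\,n\,\eta(t_1)^2\bigr)\le2C_0\,(e/16)^n .
$$
Since $n$ is arbitrary, $\Psi(t_1)=0$. Then \eqref{c1} shows that $w=0$ on $(0,t_1)$.
\end{proof}

\section{The proofs of the main results}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm1}]
Proposition \ref{prop33} provides a global strong solution $(\bar\rho,\bar u)$ satisfying \eqref{reg1}. Its velocity is continuous in $L^2$ at $t=0$ by Lemma \ref{lemrel}. By Proposition \ref{propcrit}, any weak solution on $[0,T]$ agrees with it on some interval $(0,t_1)$. On $(t_1,T)$, estimate \eqref{S2} with $\la_0=1$ gives \eqref{LL} with $\gamma=C\|\bar u\|_{H^2}$. Proposition \ref{propLL} then shows that the two solutions agree on $[0,T]$.
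\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(\rho,u)$ be the strong solution on $[0,T_0]$ given by Proposition \ref{prop33}.

\noindent{\bf Step 1.} Local uniqueness.

We check that $u$ satisfies \eqref{LL}. In case (i), \eqref{S2} gives it with $\gamma=C\|u\|_{H^2}$. In case (ii), by \eqref{S3} and \eqref{rot}, we may take
$$
\gamma=C\|\rho\dot u\|_4\lesssim t^{-\frac38}\,\|\rho\dot u\|_2^{\frac14}\,\bigl(t^{\frac12}\|\dot u\|_{H^1}\bigr)^{\frac34}.
$$
This is integrable by \eqref{reg2}, because $t^{-3/8}\in L^2(0,T_0)$. In case (iii), the bound on $J(u)$ gives $\|Du\|_q\le Cq$ for all $q\ge1$. Taking $q=1+\log\la$ in \eqref{S1}, we obtain \eqref{LL} with a constant $\gamma$. By Proposition \ref{propLL}, $(\rho,u)$ is the only weak solution on $[0,T]$ for each $T\le T_0$.

\noindent{\bf Step 2.} A bound in terms of the energy.

Write $Y=Y(u(t))$, $K=\|\sqrt\rho\,u\cdot\na u\|_2$ and $F=\|\rho\dot u\|_2$. We claim that for every $\theta>0$ and almost every $t$,
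\begin{equation}\label{Kest}
K^2\le\theta F^2+C_\theta(1+Y)^2\log(e+Y).
\end{equation}
In this step, the constants depend on the data only through $M_2$, $\int\rho_0$ and an upper bound for $\|\sqrt{\rho_0}\,u_0\|_2$.

In case (i) we use a logarithmic inequality of the kind introduced by Desjardins \cite{De}. Let $k=\|u\|_{H^1}$ and $\la=(e+k)^2$. By \eqref{S1} and \eqref{S2},
$$
\|\sqrt\rho\,|u|^2\|_2\lesssim\|\sqrt\rho\,u\|_2\|S_\la u\|_\infty+\|u\|_4\|u-S_\la u\|_4\lesssim k\log^{\frac12}(e+k).
$$
Together with Lemma \ref{lemH2}, this gives
$$
K^2\lesssim\|\sqrt\rho\,|u|^2\|_2\,\|\na u\|_2\|\na^2u\|_2\lesssim(1+Y)\log^{\frac12}(e+Y)\,F,
$$
and \eqref{Kest} follows.

In case (ii) we use \eqref{poinc}, \eqref{rot}, and the bound $\|\na u\|_q\le C_q\|\curl u\|_q$ for $1<q<\infty$. Since $p\ge11/5$, they give
$$
\|u\|_{W^{1,11/5}}\lesssim(1+Y)^{\frac5{11}},\qquad \|\na u\|_{36/5}\lesssim F^{\frac1{p-1}}\le(1+F)^{\frac56}.
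$$
By the embedding $W^{1,11/5}\subset L^{33/4}$ and interpolation,
\begin{align*}
K^2\lesssim\|u\|_{33/4}^2\|\na u\|_{66/25}^2
&\lesssim\|u\|_{W^{1,11/5}}^{\frac{88}{25}}\|\na u\|_{36/5}^{\frac{12}{25}}\\
&\lesssim(1+Y)^{\frac85}(1+F)^{\frac25}.
\end{align*}
Young's inequality with exponents $5/4$ and $5$ gives \eqref{Kest}.

In case (iii), Korn's inequality and \eqref{poinc} give $K^2\lesssim\|u\|_{W^{1,4}}^4\lesssim1+Y$. This completes the proof of \eqref{Kest}.

Now $F^2\le2M_2(\|\sqrt\rho\,\pa_tu\|_2^2+K^2)$. Taking $\theta$ small, we deduce from \eqref{Kest} and \eqref{Yineq} that
\begin{equation}\label{Yglob}
Y(u(t))\le Y(u_0)+C\int_0^t(1+Y)^2\log(e+Y)\,ds .
\end{equation}

\noindent{\bf Step 3.} Continuation.

Put $t_0=0$. Given the state $(\rho,u)(t_j)$, apply Proposition \ref{prop33} with these data. Let $T_j$ be the resulting existence time, and put $t_{j+1}=t_j+T_j/2$. The $j$-th solution is strong, so after time $t_{j+1}$ it is a weak solution with data $(\rho,u)(t_{j+1})$. By Step 1, consecutive solutions agree where both are defined. They therefore form a strong solution on $[0,t^*)$, where $t^*=\lim t_j$. It satisfies \eqref{reg2} and \eqref{LL} on every interval $[0,T]$ with $T<t^*$.

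The mass and the upper bound of the density are conserved. Inequality \eqref{VI} with $\phi=0$ shows that the kinetic energy does not increase, and that
$$
\int_0^{t^*}Y\,ds\le\mathcal E_0:=\tfrac12\|\sqrt{\rho_0}\,u_0\|_2^2 .
$$
So the constant in \eqref{Yglob} is the same on all the intervals. Adding the inequalities, we see that \eqref{Yglob} holds for all $t<t^*$. Let $U(t)$ denote its right-hand side. Then $U'\le C(1+Y)(e+U)\log(e+U)$, and hence
$$
\log\bigl(e+Y(u(t))\bigr)\le\log\bigl(e+Y(u_0)\bigr)\exp\bigl(C(t+\mathcal E_0)\bigr).
$$
If $t^*$ were finite, the numbers $Y(u(t_j))$ would be bounded. By Proposition \ref{prop32} the times $T_j$ would then be bounded from below, which is a contradiction. Thus the solution is global. Proposition \ref{propLL} shows that it is the only weak solution on any interval $[0,T]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\phi$ be smooth and solenoidal, and put $\psi=\pa_t\phi+u\cdot\na\phi$. Test the momentum equation with $\phi$ and the density equation with $|\phi|^2/2$. For almost every $t$ this gives
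\begin{align*}
(\rho u,\phi)\big|_0^t&=\int_0^t\bigl[(\rho u,\psi)-(\na u+\Sigma,\na\phi)\bigr]ds,\\
\tfrac12(\rho\phi,\phi)\big|_0^t&=\int_0^t(\rho\phi,\psi)\,ds .
\end{align*}
We subtract the first identity from the energy inequality and add the second. Since
$$
\Sigma:\na(u-\phi)\ge G(\na u)-G(\na\phi),
$$
we obtain \eqref{VI}. So $(\rho,u)$ is a weak solution in the sense of Definition \ref{defweak}, and the uniqueness statement of the relevant theorem applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} H. Abidi, G. Gui and P. Zhang, On the global existence and uniqueness of solution to 2-D inhomogeneous incompressible Navier--Stokes equations in critical spaces, arXiv preprint, 2023.

\bibitem{AKM} S. N. Antontsev, A. V. Kazhikhov and V. N. Monakhov, {\it Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, 1990.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

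\bibitem{BS} I. V. Basov and V. V. Shelukhin, Nonhomogeneous incompressible Bingham viscoplastic as a limit of nonlinear fluids, {\it J. Non-Newtonian Fluid Mech.} {\bf 142} (2007).

\bibitem{Bo} M. B\"ohm, On a nonhomogeneous Bingham fluid, {\it J. Differential Equations} {\bf 60} (1985).

\bibitem{Br} H. Brezis, Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations, in {\it Contributions to Nonlinear Functional Analysis}, Academic Press, 1971.

\bibitem{BKP} M. Bul\'{\i}\v cek, P. Kaplick\'y and D. Pra\v z\'ak, Uniqueness and regularity of flows of non-Newtonian fluids with critical power-law growth, {\it Math. Models Methods Appl. Sci.} {\bf 29} (2019).

\bibitem{CL} J.-Y. Chemin and N. Lerner, Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes, {\it J. Differential Equations} {\bf 121} (1995).

\bibitem{CM} A. Cianchi and V. G. Maz'ya, Second-order two-sided estimates in nonlinear elliptic problems, {\it Arch. Ration. Mech. Anal.} {\bf 229} (2018).

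\bibitem{CSV} T. Crin-Barat, S. \v Skondri\'c and A. Violini, Relative energy method for weak-strong uniqueness of the inhomogeneous Navier--Stokes equations, arXiv:2404.12858.

\bibitem{CDL} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, {\it J. Reine Angew. Math.} {\bf 616} (2008).

\bibitem{Da} R. Danchin, Density-dependent incompressible viscous fluids in critical spaces, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 133} (2003).

\bibitem{DM} R. Danchin and P. B. Mucha, The incompressible Navier--Stokes equations in vacuum, {\it Comm. Pure Appl. Math.} {\bf 72} (2019).

\bibitem{De} B. Desjardins, Regularity results for two-dimensional flows of multiphase viscous fluids, {\it Arch. Ration. Mech. Anal.} {\bf 137} (1997).

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, {\it Invent. Math.} {\bf 98} (1989).

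\bibitem{DuL} G. Duvaut and J.-L. Lions, {\it Inequalities in Mechanics and Physics}, Springer, 1976.

\bibitem{FDG} L. Fang, X. Duan and Z. Guo, Well-posedness for a diffuse interface model of non-Newtonian two-phase flows, arXiv:2511.08876.

\bibitem{FGO} E. Fern\'andez-Cara, F. Guill\'en and R. R. Ortega, Some theoretical results for viscoplastic and dilatant fluids with variable density, {\it Nonlinear Anal.} {\bf 28} (1997).

\bibitem{FR} J. Frehse and M. R\r u\v zi\v cka, Non-homogeneous generalized Newtonian fluids, {\it Math. Z.} {\bf 260} (2008).

\bibitem{GG} F. Guill\'en-Gonz\'alez, Density-dependent incompressible fluids with non-Newtonian viscosity, {\it Czechoslovak Math. J.} {\bf 54} (2004), 637--656.

\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density, arXiv:2406.19907.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, {\it An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

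\bibitem{La} O. A. Ladyzhenskaya, New equations for the description of the motions of viscous incompressible fluids, and global solvability for their boundary value problems, {\it Trudy Mat. Inst. Steklov.} {\bf 102} (1967).

\bibitem{JLL} J.-L. Lions, {\it Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{PLL} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{MNRR} J. M\'alek, J. Ne\v cas, M. Rokyta and M. R\r u\v zi\v cka, {\it Weak and Measure-valued Solutions to Evolutionary PDEs}, Chapman \& Hall, 1996.

\bibitem{PZZ} M. Paicu, P. Zhang and Z. Zhang, Global unique solvability of inhomogeneous Navier--Stokes equations with bounded density, {\it Comm. Partial Differential Equations} {\bf 38} (2013).

\bibitem{Sk} S. \v Skondri\'c, Inhomogeneous 2D Navier--Stokes equations: existence, uniqueness, stability, continuity in time and energy conservation of weak solutions, arXiv:2504.16638.

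\bibitem{Uh} K. Uhlenbeck, Regularity for a class of non-linear elliptic systems, {\it Acta Math.} {\bf 138} (1977).

\bibitem{Vi} A. Violini, $L^2(\R^2)$ well-posedness and logarithmic Lipschitz regularity for the density patch problem, arXiv:2607.10676.

\bibitem{Wa} H. Wang, Global existence and uniqueness of Lions' weak solutions for the 2D inhomogeneous Navier--Stokes equations in bounded domains, arXiv:2610.41637.

\end{thebibliography}

\end{document}
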